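# An elementary computation of the Witt ring of the real sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xie recently proved that the Witt ring of the real algebraic $n$-sphere is $KO(S^n)$. We give a proof by matrix algebra, uniform in $n$. A matrix ring over the coordinate ring of the sphere is graded by the infinite dihedral group. Such gradings allow one to eliminate the coordinates from a symmetric matrix one at a time, until only a Clifford module is left.

## 1. Introduction

Let $n\ge1$ and $A=\mathbb R[x_0,\dots,x_n]/(\sum x_i^2-1)$. A nonsingular symmetric form over $A$ defines a vector bundle on the topological sphere $S^n$, which splits into a positive and a negative part. Their difference defines Brumfiel's ring homomorphism $\gamma\colon W(A)\to KO(S^n)$ [Br].

**Theorem** (Xie [X2, Theorems 1.1 and 1.2]). *The map $\gamma$ is a ring isomorphism. In particular,*
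$$
W(A)\cong\begin{cases}\mathbb Z\oplus\mathbb Z/2& n\equiv1,2\pmod 8,\\ \mathbb Z\oplus\mathbb Z& n\equiv0,4\pmod 8,\\ \mathbb Z& n\equiv3,5,6,7\pmod 8.\end{cases}
$$

**Previous work.** Knebusch [Kb] raised the problem, and the cases $n=1,2$ are in [Kn]. After inverting $2$, the theorem follows from [Br]; see also [DF, KSW]. The analogue for $K_0(A)$ is due to Fossum [F] and Swan [S].

The only complete proof I know is Xie's. It compactifies the sphere and compares two twelve-term localization sequences of Balmer's triangular Witt groups, using Gille's dévissage theorem. It needs the shifted and twisted Witt groups of two projective quadrics, which come from [X1] and a sequel, together with tables of Clifford algebras with involution. When $4\mid n$, it also solves an extension problem using spinor bundles. That method gives the shifted groups $W^i(A)$ as well, which are not considered here.

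**What is new.** We prove directly that forms coming from Clifford modules generate $W(A)$. The new observation is the tower of dihedrally graded rings in §5. Together with Proposition 4, it replaces all the machinery just listed. There are no derived categories, projective quadrics, cases modulo $8$ or extension problems.

**Results used.** Besides Hilbert's syzygy theorem, we use four classical facts. Rings are $\mathbb R$-algebras with involution, and polynomial variables are central and self-adjoint. The group $W(R)$ is the Witt group of nonsingular hermitian forms on finitely generated projective right $R$-modules.

* **(F1)** If $I$ is a totally isotropic direct summand of a nonsingular form $N$, then $[N]=[I^\perp/I]$ in $W(R)$ [Ba, §1.1.5].
* **(F2)** (Karoubi; elementary proofs are in [O, OP].) The map $W(R)\to W(R[s])$ is an isomorphism.
* **(F3)** (Grothendieck; see [Bs, XII.3].) If $C$ is semisimple, then $K_0(C)\to K_0(C[t_1,\dots,t_m])$ is an isomorphism.
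* **(F4)** (Atiyah–Bott–Shapiro [ABS, Theorem 11.5].) Let $\mathfrak M_n$ be the Grothendieck group of finite-dimensional real graded spaces $E^0\oplus E^1$ with $n$ anticommuting odd operators $f_i$ of square $-1$. Glue the trivial bundles $E^0$ and $E^1$ on the two hemispheres by $\sum x_if_i$, and take the reduced class. This gives an isomorphism $\operatorname{coker}(\mathfrak M_{n+1}\to\mathfrak M_n)\cong\widetilde{KO}(S^n)$. For $n\equiv1,\dots,8\pmod 8$, these groups are $\mathbb Z/2,\mathbb Z/2,0,\mathbb Z,0,0,0,\mathbb Z$.

Xie also uses (F4), for the statement about $\gamma$. We do not assume Swan's theorem.

**Sources of ideas.** Proposition 4 is modelled on the splitting theorems of Waldhausen [Wa] and Cappell [C] for amalgamated products, and begins with Higman's linearization trick. Treating one Clifford generator at a time follows Wood's proof of Bott periodicity [Wo]. Generating forms for Lagrangians come from symplectic topology; compare [L, BL]. Lemma 3 is an explicit version of the vanishing of odd $L$-groups of polynomial rings, proved with the classical residue form. Lemma 1 is due to Swan, and our proof is in the spirit of [BEH].

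## 2. Clifford forms

A *Clifford system* is a Euclidean space $E$ with anticommuting symmetric operators $e_0,\dots,e_n$ of square $1$. On $A\otimes E$, the operator $\mathbf x=\sum x_ie_i$ is symmetric and $\mathbf x^2=1$. Hence
$$P_E=\ker(\mathbf x-1)$$
is an orthogonal summand of $A\otimes E$. It inherits a nonsingular form, positive definite at every real point. These are the forms used in [X2]. Our goal is the following statement.

> **(G)** The group $W(A)$ is generated by $\langle1\rangle$ and the forms $P_E$.

**Proof that (G) implies the Theorem.** Grading $E$ by $e_0$ and setting $f_i=e_ie_0$ gives a module as in (F4). Every such module arises in this way: put $e_i=f_ie_0$ and average an inner product over the finite group generated by the $e_i$. Isomorphic systems are isometric, by polar decomposition.

If $E$ admits a further operator $e_{n+1}$, the orthogonal involution $(\mathbf x+e_{n+1})/\sqrt2$ conjugates $\mathbf x$ to $e_{n+1}$. Then $P_E$ is a sum of $\frac12\dim E$ copies of $\langle1\rangle$. We therefore have a homomorphism
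$$
\alpha\colon\mathbb Z\oplus\operatorname{coker}(\mathfrak M_{n+1}\to\mathfrak M_n)\to W(A),\qquad (k,E)\mapsto[P_E]+(k-\tfrac12\dim E)\langle1\rangle .
$$
The map $1+\mathbf x$ identifies the bundle of $P_E$ with $E^0$ over $x_0\ge0$, and with $E^1$ over $x_0\le0$. Since $(1+\mathbf x)v=(1+\mathbf x)\mathbf xv$, the gluing map $E^0\to E^1$ on the equator is $\sum_{i\ge1}x_if_i$. So $\gamma\alpha$ is bijective by (F4). By (G), $\alpha$ is surjective, so $\alpha$ and $\gamma$ are both bijective. ∎

The next lemma reduces (G) to forms on free modules.

**Lemma 1.** *For every finitely generated projective $A$-module $P$, there is a Clifford system $E$ such that $P\oplus P_E$ is stably free.*

*Proof.* Let $S=\mathbb R[x_0,\dots,x_n]$ and $\tilde A=S[y]/(y^2-\sum x_i^2)$, graded by degree. For a graded $\tilde A$-module $M$, put $\bar M=M/(y-1)M$. This functor to $A$-modules is exact, because $y-1$ acts injectively on graded modules.

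Homogenizing a presentation gives a finitely generated $M'$ with $\bar M'=P$. Let $M$ be a graded syzygy of $M'$ over $\tilde A$, of odd order greater than $n$. Then $P\oplus\bar M$ is stably free. Since $\tilde A$ is $S$-free, Hilbert's theorem shows that $M$ is $S$-free.

If $M\neq0$, let $E$ be its lowest nonzero homogeneous component. There are two cases.

* Some $v\in E$ has $yv\notin\sum x_iE$. Then $v,yv$ belong to a homogeneous $S$-basis of $M$. They span a submodule $N=\tilde Av$ with $\bar N\cong A$.
* Otherwise $N=S\otimes E$ is a submodule on which $y$ acts as $\sum x_ie_i$, for some $e_i\in\operatorname{End}E$. The equation $y^2=\sum x_i^2$ gives the Clifford relations, and $\bar N=\operatorname{coker}(\mathbf x-1)\cong P_E$.

In both cases $M/N$ is $S$-free of smaller rank. By induction, $\bar M$ is an iterated extension of projective modules of the form $A$ or $P_E$, so it is their direct sum. Finally, $P_E\oplus P_{E'}=P_{E\oplus E'}$. ∎

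## 3. Lagrangians and generating pairs

In §4 we deform a hermitian matrix by moving its graph. The moving subspace need not remain a graph. This section shows how to describe it by a larger matrix.

Let $V=R^r$, and give $H=V\oplus V$ the form
$$\omega((v,\xi),(w,\eta))=v^*\eta-\xi^*w .$$
Write $\dagger$ for the adjoint with respect to $\omega$. A *Lagrangian* is a totally isotropic submodule with a totally isotropic complement. Equivalently, it is the image of an idempotent $p$ with $p^\dagger=1-p$. A Lagrangian equals its own orthogonal, so an inclusion of Lagrangians is an equality. The graph $\Gamma_\psi=\{(v,\psi v)\}$ of a hermitian matrix $\psi$ is a Lagrangian.

A *generating pair* $(Q,\pi)$ for a Lagrangian $L$ consists of a possibly singular hermitian form $Q\colon N\to N^*$ on a free module of finite rank and a surjection $\pi\colon N\to V$, such that
$$
QN+\pi^*V=N^*,\qquad L=\{(\pi z,\xi):Qz=\pi^*\xi\}.
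$$
For example, $(\psi,1)$ generates $\Gamma_\psi$. The first condition implies that $z$ is determined by $(\pi z,\xi)$; we call $z$ its *lift*. It also says that $(Q,-\pi^*)$ is split surjective, so generating pairs are preserved by any change of rings.

For a hermitian $r\times r$ matrix $\phi$, put
$$Q^\phi=Q+\pi^*\phi\pi .$$

**Lemma 2.** *Let $B\subset R$ be a $*$-subring that is a direct summand as a $B$-bimodule. Let $(Q,\pi)$ generate a Lagrangian $L$ over $B$. Let $\phi$ be a hermitian matrix over $R$ with $H=\Gamma_{-\phi}\oplus L_R$. Then $Q^\phi$ is nonsingular over $R$. Its class in $W(R)$, modulo the image of $W(B)$, does not depend on the generating pair.*

*Proof.* By hypothesis, $(v,\xi)\mapsto\xi+\phi v$ is a bijection $L_R\to V$. If $z$ lifts $(v,\xi)$, then
$$Q^\phi z=\pi^*(\xi+\phi v).\tag{1}$$
So the image of $Q^\phi$ contains that of $\pi^*$, and hence that of $Q$. Thus $Q^\phi$ is surjective. Being hermitian, it is invertible.

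Let $(Q',\pi')$ be a second pair, on $N'$. Define submodules $I\subset J\subset N\oplus N'$ over $B$ by
$$I=\{(z,z'): z,z'\text{ lift the same element of }L\},\qquad J=\{(w,w'):\pi w=\pi'w'\}.$$
Both are direct summands. For $J$, this holds because $\pi$ is surjective. For $I\cong L$, choose $\rho$ with $\pi\rho=1$; then $(z,z')\mapsto(\pi z,\rho^*Qz)$ restricts on $I$ to the split inclusion $L\subset B^{2r}$.

By (1), the form $Q^\phi\perp-Q'^\phi$ pairs $(z,z')\in I_R$ with an arbitrary $(w,w')$ to give $(\xi+\phi v)^*(\pi w-\pi'w')$. Hence $I_R^\perp=J_R$. On $J_R$ the two terms containing $\phi$ cancel. By (F1), $[Q^\phi]-[Q'^\phi]$ is therefore the class of the extension to $R$ of the form $Q\perp-Q'$ on $J/I$. This form is nonsingular over $B$, because it is so over $R$ and $B$ is a summand of $R$. ∎

A *polynomial algebra* will mean a ring $C[t_1,\dots,t_m]$, where $C$ is a unital algebra of real matrices closed under transposition. The form $\operatorname{tr}(v^*w)$ is an inner product on $C^r$, so every submodule of $C^r$ is an orthogonal summand for $v^*w$. Thus $C$ is semisimple, and every finitely generated $C$-module carries a nonsingular hermitian form.

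**Lemma 3.** *Every Lagrangian $L$ over a polynomial algebra $D=C[t_1,\dots,t_m]$ has a generating pair.*

*Proof.* We may assume $m\ge1$, by adjoining a variable and setting it to zero afterwards. Let $\mu\colon L\to V$ be the second projection.

*Step 1: $L$ is described by a rational matrix.* For $\lambda\in\mathbb R$ we may replace $L$ by $\{(v,\xi+\lambda v):(v,\xi)\in L\}$, since this just adds $\lambda\pi^*\pi$ to $Q$. The fibre $L(0)$ at the origin has the same real dimension as $C^r$. If it contains $(v,-\lambda v)$ and $(w,-\lambda'w)$ with $\lambda\ne\lambda'$, then $v^*w=0$. So all but finitely many $\lambda$ make $\mu$ bijective at the origin. Choose such a $\lambda$.

Then $\mu$ is injective, and $M=V/\mu L$ is killed by a nonzero $f\in\mathbb R[t_1,\dots,t_m]$. After a linear change of variables, we may take $f$ monic in $t=t_m$. Write $D=D'[t]$. As $L$ is an isotropic direct summand, there is a hermitian matrix $Y$ over $D[1/f]\subset D'((t^{-1}))$ with
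$$L=\{(Y\xi,\xi):\xi\in V,\ Y\xi\in V\}.\tag{2}$$

*Step 2: $M$ carries a nonsingular form over $D'$.* Since $f$ is monic, $M$ is finitely generated over $D'$, and $D[1/f]/D$ is free over $D'$. The snake lemma gives an exact sequence
$$0\to M\to L[1/f]/L\to V[1/f]/V\to0 .$$
Its last two terms are $D'$-projective, so $M$ is too.

Let $\operatorname{res}$ denote the coefficient of $t^{-1}$. Every $D'$-linear functional on $V$ is $\xi\mapsto\operatorname{res}(y^*\xi)$ for some $y\in D'((t^{-1}))^r$, unique modulo $V$. By (2), the hermitian form
$$\beta(\zeta,\xi)=\operatorname{res}(\zeta^*Y\xi)$$
has radical $\mu L$, so it induces an injection $M\to M^*$.

To prove surjectivity, suppose that the functional given by $y$ kills $\mu L$. Since $\mu L$ is stable under $t$, the map $(v,\xi)\mapsto y^*\xi$ sends $L$ into $D$. It extends to $H$, so there are $\zeta,w\in V$ with $y^*\xi=\zeta^*Y\xi+w^*\xi$ for all $\xi\in\mu L$. As $\mu L\supset fV$, we get $y=Y\zeta+w$. The functional is therefore $\beta(\zeta,\cdot)$.

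*Step 3: the pair.* Identify $M$ with $M^*$ by $\beta$. Let $T$ be the self-adjoint operator on $M$ given by multiplication by $t$. Let $\kappa\colon D'^r\to M$ be the quotient map restricted to constant vectors. The coefficient of $t^{-i-1}$ in $Y$ is $\kappa^*T^i\kappa$ for $i\geq0$. Hence
$$Y=Y_0+\kappa^*(t-T)^{-1}\kappa,$$
with $Y_0$ hermitian over $D$. Here all maps are extended to $M[t]=M\otimes_{D'}D$, and the inverse is taken over $D'((t^{-1}))$.

By (F3), there is a module $X$ extended from $C$ such that $M[t]\oplus X$ is free. Give $X$ a nonsingular form $\chi$. On $N=M[t]\oplus V^2\oplus X$, set
$$
Q=(t-T)\perp\begin{pmatrix}0&1\\1&-Y_0\end{pmatrix}\perp\chi,\qquad \pi(u,v,v',x)=\kappa^*u+v .
$$
Then $\pi$ is surjective and $\pi Q^{-1}\pi^*=Y$. Also $\operatorname{coker}Q=M$, and $\pi^*$ induces the quotient map $V\to M$. Hence $QN+\pi^*V=N^*$, and $Qz=\pi^*\xi$ is solvable exactly when $\xi\in\mu L$. In that case $\pi z=Y\xi$. So $(Q,\pi)$ generates $L$. ∎

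## 4. Rings graded by the infinite dihedral group

Let $G=\langle a,b\mid a^2=b^2=1\rangle$. Let $R=\bigoplus_{g\in G}R_g$ be a graded algebra with $R_g^*=R_{g^{-1}}$. It has subrings
$$D=R_1,\qquad R'=D\oplus R_a,\qquad B=D\oplus R_b .$$

**Proposition 4.** *Suppose that $R'$ and $B$ generate $R$, and that $D$ and $B$ are polynomial algebras. For every invertible hermitian matrix $h$ over $R$, there is an invertible hermitian matrix $h'$ over $R'$ such that $[h]-[h']$ lies in the image of $W(B)\to W(R)$.*

*Proof.* For a matrix $u$, let $u_g$ be its component of degree $g$. For $\Sigma\subset G$, put $u_\Sigma=\sum_{g\in\Sigma}u_g$.

*Step 1: linearize.* Let $F=R'+B$, so that $R=\bigcup_m F^m$. Suppose that $h$ has entries in $F^m$ with $m\ge2$. Write $h/2=u^*v$, where $u$ and $v$ are rectangular matrices with entries in $F$ and $F^{m-1}$ respectively. The matrix
$$\begin{pmatrix}0&u^*&v^*\\u&0&-1\\v&-1&0\end{pmatrix}$$
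has entries in $F^{m-1}$. Its lower right block is hyperbolic, with Schur complement $u^*v+v^*u=h$. So it is invertible and has Witt class $[h]$. Repeating this, we may assume that
$$h=\phi+\psi,$$
with $\phi$ hermitian over $R'$ and $\psi$ hermitian over $B$.

*Step 2: truncate a projection.* Since $h$ is invertible, $H=\Gamma_{-\phi}\oplus\Gamma_\psi$. Let $p$ be the projection onto the first summand. From $p^\dagger=1-p$ we get
$$p_1^\dagger=1-p_1,\qquad p_a^\dagger=-p_a,\qquad p_b^\dagger=-p_b .$$
The operation $z\mapsto z_\Sigma$ preserves $\Gamma_{-\phi}$ if $a\Sigma=\Sigma$, and preserves $\Gamma_\psi$ if $b\Sigma=\Sigma$.

Take $\Sigma=\{b,ab,bab,\dots\}$, the set of reduced words ending in $b$. Then $\Sigma$ is stable under left multiplication by $a$, and $\{1\}\cup\Sigma$ under left multiplication by $b$. So the columns of $p_\Sigma$ lie in $\operatorname{im}p$, and those of $(1-p)_{\{1\}\cup\Sigma}=1-p_1-p_\Sigma$ lie in $\ker p$. Therefore
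$$p(1-p_1)=p_\Sigma .$$
In degrees $1$, $a$ and $b$, this says that $p_1^2=p_1$, $p_a(1-p_1)=0$ and $p_bp_1=0$. Taking adjoints gives $p_1p_a=0$ and $(1-p_1)p_b=0$.

*Step 3: deform $\Gamma_\psi$ to a Lagrangian over $D$.* Let $s$ be a variable. By Step 2, relative to $H=\operatorname{im}p_1\oplus\ker p_1$ we have
$$
p_1+p_a=\begin{pmatrix}1&0\\p_a&0\end{pmatrix},\qquad 1-p_1-sp_b=\begin{pmatrix}0&-sp_b\\0&1\end{pmatrix}.
$$
Both are idempotents $u$ with $u^\dagger=1-u$, so their images are Lagrangians. The first is $p_{\{1,a\}}$, so its image is contained in $\Gamma_{-\phi}$ and hence equals it. The image of the second is a Lagrangian $L_s$ defined over $B[s]$. The same argument gives $L_1=\Gamma_\psi$, while $L_0$ is defined over $D$.

The Lagrangians $\Gamma_{-\phi}$ and $L_s$ are complementary exactly when $\left(\begin{smallmatrix}1&-sp_b\\p_a&1\end{smallmatrix}\right)$ is invertible. This means that $1+s\nu$ is invertible, where $\nu=p_ap_b$. We know this for $s=1$; let $y=(1+\nu)^{-1}$.

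The matrix $\nu$ is homogeneous of degree $g=ab$, which has infinite order. Thus $y_{g^i}=\delta_{i0}-\nu y_{g^{i-1}}$ for all $i\in\mathbb Z$. Since $y$ has finitely many components, $y_{g^i}$ is $0$ for $i<0$ and $(-\nu)^i$ for $i\ge0$, and $\nu$ must be nilpotent. So $\Gamma_{-\phi}$ and $L_s$ are complementary over $R[s]$.

*Step 4: conclude.* By Lemma 3, choose generating pairs $(Q_s,\pi_s)$ for $L_s$ over $B[s]$ and $(Q,\pi)$ for $L_0$ over $D$. By Lemma 2, $Q_s^\phi$ is nonsingular over $R[s]$. Modulo the image of $W(B)$, we have
$$[h]=[\psi+\phi]\equiv[Q_1^\phi]=[Q_0^\phi]\equiv[Q^\phi].$$
The two congruences are Lemma 2, and the equality between them is (F2). The matrix $h'=Q^\phi$ has entries in $R'$. It is invertible over $R$, and the $R'$-component of its inverse is an inverse over $R'$. ∎

## 5. Proof of (G)

### A tower of subrings

Let $d=2^n$, $\sigma=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $\tau=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$. In $M_d(\mathbb R)=M_2(\mathbb R)^{\otimes n}$, put $e_0=\tau^{\otimes n}$ and, for $1\le k\le n$,
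$$
e_k=\tau^{\otimes(k-1)}\otimes\sigma\otimes1^{\otimes(n-k)},\qquad j_k=\tau^{\otimes(k-1)}\otimes\sigma\tau\otimes1^{\otimes(n-k)} .
$$
These $2n+1$ matrices anticommute. The $e_k$ are symmetric with square $1$, and the $j_k$ are skew with square $-1$.

For $0\le k\le n$, let $C_k$ be the algebra generated by $j_1,\dots,j_n,e_{k+1},\dots,e_n$. Since $e_kj_k$ is $\tau$ in the $k$-th factor, $C_0=M_d(\mathbb R)$. The $4^n$ ordered square-free monomials in its generators are therefore a basis. In particular, $C_{k-1}=C_k\oplus C_ke_k$.

Inside $M_d(A)$, with transposition as involution, define
$$
D_k=C_k[x_{k+1},\dots,x_n],\qquad\theta_k=x_0e_0+\dots+x_ke_k,\qquad\Lambda_k=D_k+D_k\theta_k .
$$
Each $D_k$ is a polynomial algebra. The element $\theta_k$ is symmetric and anticommutes with the generators of $C_k$. Its square $1-\sum_{i>k}x_i^2$ lies in $D_k$ and is not a zero divisor. Changing the signs of $x_0,\dots,x_k$ fixes $D_k$ and negates $\theta_k$. It follows that $\Lambda_k$ is a $*$-subring with left $D_k$-basis $1,\theta_k$. The two extreme cases are
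$$\Lambda_0=M_d(A),\qquad\Lambda_n=C_n\oplus C_n\mathbf x .$$

**Lemma 5.** *For $1\le k\le n$, the ring $R=\Lambda_{k-1}$ has a $G$-grading satisfying the hypotheses of Proposition 4, with $R'=\Lambda_k$ and $B\subset D_0$.*

*Proof.* Write $D=D_k$, $x=x_k$, $\theta=\theta_k$ and $e=e_k$. By the above, $R$ has the left $D$-basis
$$x^i,\quad x^ie,\quad x^i\theta_{k-1},\quad x^ie\theta_{k-1}\qquad(i\ge0).\tag{3}$$
We also have
$$\theta_{k-1}=\theta-xe,\qquad2x=\theta e+e\theta.\tag{4}$$
For $g\in G$, let $w_g\in R$ be obtained from the reduced word of $g$ by substituting $\theta$ for $a$ and $e$ for $b$. We have $\theta D=D\theta$, $eD=De$ and $\theta^2,e^2\in D$. So the subspaces $R_g=Dw_g$ satisfy $R_gR_{g'}\subset R_{gg'}$ and $R_g^*=R_{g^{-1}}$.

We claim that the $w_g$ form a left $D$-basis of $R$. Exactly $4m+2$ of these words contain $\theta$ at most $m$ times. By (4), their span $U_m$ contains $4m+2$ elements of (3): those of the first two kinds with $i\le m$, and those of the last two kinds with $i<m$. Hence the words span $R$. Projecting onto these basis elements gives a surjective composite
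$$D^{4m+2}\to U_m\to D^{4m+2}.$$
It is injective because $D$ is noetherian. So the words are independent, which proves the claim.

Finally, $R'=D\oplus D\theta=\Lambda_k$, and $B=D\oplus De=C_{k-1}[x_{k+1},\dots,x_n]$ is a polynomial algebra contained in $D_0$. ∎

### End of the proof

Take any nonsingular symmetric form over $A$. By Lemma 1, after adding some $P_E$ and copies of $\langle1\rangle$, its module is free of rank divisible by $d$. It is then an invertible hermitian matrix over $\Lambda_0=M_d(A)$.

Under the Morita identification $W(M_d(A))=W(A)$, the image of $W(D_0)$ is the image of $W(\mathbb R[x_1,\dots,x_n])$. By (F2), this is $\mathbb Z\langle1\rangle$. Apply Proposition 4 successively to $\Lambda_0,\dots,\Lambda_{n-1}$. Modulo $\mathbb Z\langle1\rangle$, our form becomes an invertible hermitian matrix $h$ over $\Lambda_n$, say of size $r$.

View $h$ as a form on $A\otimes E$, where $E$ is the Clifford system $(\mathbb R^d)^r$. Since $j=j_1$ anticommutes with $\mathbf x$, we have $A\otimes E=P_E\oplus jP_E$. So $h$ is isometric to the restriction to $P_{E\oplus E}$ of the form
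$$\begin{pmatrix}h&hj\\j^*h&j^*hj\end{pmatrix},$$
whose entries lie in $C_n\oplus C_n\mathbf x$.

On $P_{E\oplus E}$ the operator $\mathbf x$ is the identity. Odd monomials in the $j_i$ send $P_{E\oplus E}$ to its orthogonal complement. The restriction is therefore unchanged if we replace $\mathbf x$ by $1$ and discard the odd monomials. This leaves a constant real matrix $c$ commuting with all the $e_i$. Since the restricted form is symmetric, we may replace $c$ by $(c+c^*)/2$.

The eigenspaces $E_\lambda$ of $c$ are then mutually orthogonal Clifford systems, and $h$ is the orthogonal sum of the forms $\langle\lambda\rangle\otimes P_{E_\lambda}$. As $h$ is nonsingular, each nonzero summand has $\lambda\ne0$, and its class is $\pm[P_{E_\lambda}]$. This proves (G), and with it the Theorem. ∎

## References

[ABS] M. F. Atiyah, R. Bott, A. Shapiro, *Clifford modules*, Topology 3 (1964), suppl. 1.

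[Ba] P. Balmer, *Witt groups*, Handbook of K-theory, vol. 2, Springer, 2005.

[BEH] R.-O. Buchweitz, D. Eisenbud, J. Herzog, *Cohen–Macaulay modules on quadrics*, in Lecture Notes in Math. 1273, Springer, 1987.

[BL] J. Barge, J. Lannes, *Suites de Sturm, indice de Maslov et périodicité de Bott*, Progr. Math. 267, Birkhäuser, 2008.

[Br] G. W. Brumfiel, *Witt rings and K-theory*, Rocky Mountain J. Math. 14 (1984).

[Bs] H. Bass, *Algebraic K-theory*, Benjamin, 1968.

[C] S. Cappell, *Unitary nilpotent groups and Hermitian K-theory. I*, Bull. Amer. Math. Soc. 80 (1974).

[DF] I. Dell'Ambrogio, J. Fasel, *The Witt groups of the spheres away from two*, J. Pure Appl. Algebra 212 (2008).

[F] R. Fossum, *Vector bundles over spheres are algebraic*, Invent. Math. 8 (1969).

[Kb] M. Knebusch, *Symmetric bilinear forms over algebraic varieties*, Queen's Papers in Pure and Appl. Math. 46 (1977).

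[Kn] M.-A. Knus, *Quadratic and Hermitian forms over rings*, Springer, 1991.

[KSW] M. Karoubi, M. Schlichting, C. Weibel, *The Witt group of real algebraic varieties*, J. Topol. 9 (2016).

[L] F. Latour, *Transversales lagrangiennes, périodicité de Bott et formes génératrices pour une immersion lagrangienne dans un cotangent*, Ann. Sci. École Norm. Sup. 24 (1991).

[O] M. Ojanguren, *On Karoubi's theorem: $W(A)=W(A[t])$*, Arch. Math. 43 (1984).

[OP] M. Ojanguren, I. Panin, *The Witt group of Laurent polynomials*, Enseign. Math. 46 (2000).

[S] R. G. Swan, *K-theory of quadric hypersurfaces*, Ann. of Math. 122 (1985).

[Wa] F. Waldhausen, *Algebraic K-theory of generalized free products*, Ann. of Math. 108 (1978).

[Wo] R. Wood, *Banach algebras and Bott periodicity*, Topology 4 (1966).

[X1] H. Xie, *Witt groups of smooth projective quadrics*, Adv. Math. 346 (2019).

[X2] H. Xie, *The Witt ring of the real sphere*, arXiv:2604.17580 (2026).
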